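\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Absolute Regularity of Gaussian Vector and Functional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient spectral conditions for a stationary Gaussian time series with values in a Hilbert space to be absolutely regular ($\beta$-mixing). For scalar series this was done by Ibragimov and Solev in 1969, in terms of the logarithm of the spectral density. We show that their condition is no longer sufficient in dimension two. It has to be replaced by a double integral which compares the {\it dynamic principal components} at pairs of frequencies. That integral equals the symmetrized Kullback--Leibler dependence between past and future, in every dimension, finite or infinite. A vector series is absolutely regular exactly when it is a finite moving average of a series for which the integral converges. For functional series, and for processes in continuous time, we obtain an exact variational criterion. We also find the precise range of validity of the strong Szeg\H{o} theorem for positive block Toeplitz matrices.
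\end{abstract}

\noindent\textbf{Keywords.} Absolute regularity, canonical correlations, dynamic principal components, functional time series, spectral density operator, strong Szeg\H{o} theorem.

\section{Introduction}\label{se:intro}

Statistical inference for dependent data rests on the assumption that distant observations are almost independent. One of the most widely used forms of this assumption is {\em absolute regularity}, introduced by Volkonskii and Rozanov~\cite{VR}. It requires the joint law of the past and the remote future to be close, in total variation, to the product of their laws. This is the property behind coupling and blocking arguments; see Bradley~\cite{Bradley}. The law of a centered stationary Gaussian series is determined by its spectrum, so one would like to read the property off the spectral density.

For scalar series the answer is classical. Ibragimov and Solev~\cite{IS69} proved that absolute regularity holds if and only if there is a spectral density of the form
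\begin{equation}\label{e:IS}
f(\theta)=|\psi(e^{-\ii\theta})|^2e^{v(\theta)},\qquad \sum_{k\geq1}k|v_k|^2<\infty,
\end{equation}
where $\psi$ is a polynomial and the $v_k$ are the Fourier coefficients of $v$; see also \cite[Chapter~IV]{IR}. The same sum decides whether the strong Szeg\H{o} limit is finite (Golinskii and Ibragimov~\cite{GI}). The weaker property of strong mixing was characterized by Helson and Sarason~\cite{HS}, and a whole scale of related properties by Peller and Khrushchev~\cite{PK}. Further questions of this kind are collected in~\cite{IS84}.

Much less is known for vector series. Strong mixing was studied by Ibragimov~\cite{Ibr70} and Peller~\cite{Peller}, and characterized for full-rank series by Treil and Volberg~\cite{TV}. Their condition is of matrix Muckenhoupt type, and estimates based on such conditions deteriorate as the dimension grows (Gillespie et al.~\cite{GPTV}). For absolute regularity there are sufficient conditions for linear models (Pham and Tran~\cite{PT}, Allam and Mourid~\cite{AM}). The theory of block Toeplitz determinants (Widom~\cite{Widom}, B\"ottcher and Silbermann~\cite{BS}) covers spectral densities which are bounded and have a bounded inverse. We refer to Bingham~\cite{Bing12,Bing22} for surveys of vector and functional prediction theory. To our knowledge, no necessary and sufficient spectral condition for absolute regularity has been available beyond the scalar case.

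The restriction to boundedly invertible densities is a serious one. In the scalar theorem, zeros and poles are the main difficulty. For a functional time series the restriction cannot be met at all, since the spectral density operator is compact. Mixing conditions are indeed hard to verify for curves, which is one reason why other notions of dependence are used in that field (H\"ormann and Kokoszka~\cite{HK}).

We approach the problem with the idea behind the {\em dynamic functional principal components} (dynamic FPCs) of H\"ormann, Kidzi\'nski and Hallin~\cite{HKH}, which extend Brillinger's construction~\cite{Brill} to curves. They diagonalize the spectral density operator of Panaretos and Tavakoli~\cite{PaTa} separately at each frequency, and use the result for dimension reduction. We use it to compare {\em two} frequencies. Dependence between past and future turns out to have two sources: the dynamic eigenvalues vary, and the dynamic eigenfunctions turn. The cost of turning one eigenfunction towards another is governed by the ratio of their eigenvalues. The total cost is given by an exact formula with no dimension-dependent constant, no smoothness assumption, and no spectral factorization.

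Section~\ref{se:illustration} explains the formula on a small example. Section~\ref{se:metho} states the general criterion. In Section~\ref{se:vector} we treat vector series and block Toeplitz determinants, and in Section~\ref{se:cont} processes in continuous time. Section~\ref{se:concl} concludes. The proofs are in Appendices~A and~B.

Several ingredients have precedents. For smooth invertible matrix densities, Corollary~\ref{co:energy} can be obtained by taking traces in the classical identity which expresses the product of two Toeplitz operators through Hankel operators~\cite{Widom,BS}. What is new is that it holds for every density, finite or not on both sides, and that it extends to infinite dimension and to an arbitrary gap between past and future. Lemma~\ref{le:two} uses the standard geometry of two subspaces (Halmos~\cite{Halmos}). Polynomial factors are removed for a similar purpose in \cite{HS,Ibr70}. Proposition~\ref{pr:cepstrum} is in the spirit of the example by which Treil and Volberg~\cite{TV} disproved Peller's logarithmic criterion for strong mixing.

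\section{Illustration of the method}\label{se:illustration}

Let $(y_t)$ and $(y_t')$ be independent Gaussian white noises with variances $a,b>0$, and put
$$
X_t=2^{-1/2}\big(y_t+y_t',\;y_{t-1}-y_{t-1}'\big)^{\top}.
$$
The dynamic eigenvalues are the constants $a/2\pi$ and $b/2\pi$, so the dynamic principal components are white noises. Yet $X_t$ is serially dependent. Past and future have one non-zero canonical correlation, $\rho=|a-b|/(a+b)$, between the first coordinate of $X_0$ and the second coordinate of $X_1$.

All of this dependence comes from the eigenvectors $\varphi_\pm(\theta)=2^{-1/2}(1,\pm e^{-\ii\theta})^\top$, which turn with $\theta$. We have $|\ip{\varphi_+(\theta)}{\varphi_-(\omega)}|^2=|e^{\ii\theta}-e^{\ii\omega}|^2/4$, and hence
$$
\frac1{8\pi^2}\int_{-\pi}^\pi\!\int_{-\pi}^\pi
2\,\frac{(a-b)^2}{ab}\,\frac{|\ip{\varphi_+(\theta)}{\varphi_-(\omega)}|^2}{|e^{\ii\theta}-e^{\ii\omega}|^2}\,d\theta\,d\omega
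=\frac{(a-b)^2}{4ab}=\frac{\rho^2}{1-\rho^2}.
$$
Corollary~\ref{co:energy} below extends this identity to every stationary series with a spectral density.

The weight $(a-b)^2/ab$ grows like the ratio $a/b$. A criterion based on the logarithm of the spectral density would charge only $(\log(a/b))^2$ for the same rotation. This is why \eqref{e:IS} does not survive in dimension two. The effect is stronger still for curves, whose eigenvalue ratios are unbounded.

\section{Methodology for Hilbert-valued series}\label{se:metho}

\subsection{Notation and setup}\label{se:notat}

Let $H$ be a separable complex Hilbert space, such as $L^2([0,1])$ or $\mathbb C^d$. Inner products are linear in the first argument. We write $\cS$ for the Hilbert--Schmidt operators and $\|\cdot\|_\cS$ for their norm. Throughout, $(X_t\colon t\in\mathbb Z)$ is a centered, weakly stationary $H$-valued series with $E\|X_0\|^2<\infty$. Its autocovariance operators are $C_h(a)=E[\ip a{X_0}X_h]$. When we call the series Gaussian, we mean that it is real-valued and Gaussian.

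Let $\cH$ be the closed linear span in mean square of all variables $\ip a{X_s}$, $a\in H$. Let $\cP_t$ and $\cQ_t$ be the closed spans of those with $s\leq t$ and $s\geq t$, respectively. For $n\geq1$, let $\Gamma_n\colon\cP_0\to\cQ_n$ be the orthogonal projection. If $\Gamma_n$ is compact, its singular values $\rho_{n1}\geq\rho_{n2}\geq\cdots$ are the {\em canonical correlations} between past and future. We set
\begin{equation}\label{e:J}
J_n:=\sum_{j\geq1}\frac{\rho_{nj}^2}{1-\rho_{nj}^2},
\end{equation}
with $J_n=\infty$ if $\Gamma_n$ is not compact or $\rho_{n1}=1$.

Now compare the joint law of $(X_t\colon t\leq0)$ and $(X_t\colon t\geq n)$ with the product of their laws. Let $\beta_n\in[0,1]$ be the total variation distance, and $I_n$ the Kullback--Leibler divergence, that is, the mutual information. The series is {\em absolutely regular} if $\beta_n\to0$. In the Gaussian case, $J_n$ is the sum of the Kullback--Leibler divergences in the two directions.

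\subsection{The spectral density operator}

We say that $(X_t)$ has {\em spectral density operator} $F_\theta$ if $\theta\mapsto F_\theta$ is a measurable family of non-negative operators with integrable trace, and
$$
C_h=\int_{-\pi}^\pi e^{\ii h\theta}F_\theta\,d\theta,\qquad h\in\mathbb Z.
$$
No summability of the $C_h$ is required. The following essentially classical facts reduce our problem to the study of $J_n$, and show that nothing is lost by assuming that a density exists.

\begin{Proposition}\label{pr:reduce}
(a) If $J_n<\infty$ for some $n$, then $J_m\to0$ as $m\to\infty$, and $(X_t)$ has a spectral density operator.\\[1ex]
(b) Let $(X_t)$ be Gaussian. If $J_n=\infty$, then $\beta_n=1$ and $I_n=\infty$. Otherwise,
$$
\tfrac12\log(1+J_n)\leq I_n\leq\tfrac12J_n\quad\text{and}\quad\beta_n\leq\tfrac12\sqrt{J_n}.
$$
In particular, $(X_t)$ is absolutely regular if and only if $J_n<\infty$ for some $n$.
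\end{Proposition}

As in \cite{HKH}, we diagonalize $F_\theta$ frequency by frequency. Let $\lambda_1(\theta)\geq\lambda_2(\theta)\geq\cdots$ be the {\em dynamic eigenvalues} and $\varphi_m(\theta)$ the {\em dynamic eigenfunctions}. If $F_\theta$ has a kernel, we complete the eigenfunctions to an orthonormal basis of $H$ by vectors with eigenvalue zero. Double sums below run over these complete bases. For $M\in\cS$, define
\begin{equation}\label{e:norm}
\|M\|_{\theta,\omega}^2:=\sum_{m,k}\frac{|\ip{M\varphi_k(\omega)}{\varphi_m(\theta)}|^2}{\lambda_m(\theta)\lambda_k(\omega)},
\end{equation}
where $0/0=0$ and $c/0=\infty$ for $c>0$. This gives a meaning to $\|F_\theta^{-1/2}MF_\omega^{-1/2}\|_\cS^2$ when the inverses are unbounded or do not exist. By Lemma~\ref{le:norm}, it does not depend on the choice of eigenfunctions.

\subsection{The spectral criterion}

Consider the divided difference
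$$
K(\theta,\omega):=\frac{F_\theta-F_\omega}{1-e^{\ii(\theta-\omega)}}.
$$
Let $\mathcal N_n$ be the set of kernels
\begin{equation}\label{e:N}
N(\theta,\omega)=\sum_{t=1}^{n-1}\Big(A_t(\theta)e^{\ii t\omega}-A_t(\omega)^*e^{-\ii t\theta}\Big),
\end{equation}
where $A_1,\ldots,A_{n-1}$ are integrable $\cS$-valued functions. In particular, $\mathcal N_1=\{0\}$. Double integrals without limits are over $[-\pi,\pi]^2$.

\begin{Theorem}[Spectral criterion]\label{th:main}
Let $(X_t)$ have spectral density operator $F_\theta$. Then, for every $n\geq1$,
\begin{equation}\label{e:main}
J_n=\frac1{8\pi^2}\min_{N\in\mathcal N_n}\iint\|K(\theta,\omega)+N(\theta,\omega)\|_{\theta,\omega}^2\,d\theta\,d\omega,
\end{equation}
whether or not the two sides are finite. The minimum is attained with $A_t(\theta)=F_\theta^{1/2}q_t(\theta)$ for some square-integrable $\cS$-valued functions $q_t$.

Consequently, a Gaussian series is absolutely regular if and only if it has a spectral density operator and the integral in \eqref{e:main} is finite for some $n$ and some $N\in\mathcal N_n$.
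\end{Theorem}

Any trial kernel $N$ gives an upper bound for $\beta_n$, by Proposition~\ref{pr:reduce}. For $n=1$ there is nothing to minimize. Put
\begin{equation}\label{e:Delta}
\Delta(\theta,\omega):=\sum_{m,k}\frac{\big(\lambda_m(\theta)-\lambda_k(\omega)\big)^2\,|\ip{\varphi_m(\theta)}{\varphi_k(\omega)}|^2}{\lambda_m(\theta)\lambda_k(\omega)},
\end{equation}
and define the {\em energy} of $F$ by
$$
\cE(F):=\frac1{8\pi^2}\iint\frac{\Delta(\theta,\omega)}{|e^{\ii\theta}-e^{\ii\omega}|^2}\,d\theta\,d\omega.
$$

\begin{Corollary}[Energy formula]\label{co:energy}
If $(X_t)$ has spectral density operator $F_\theta$, then $J_1=\cE(F)$. A Gaussian series has finite mutual information between past and future if and only if it has a spectral density operator of finite energy.
\end{Corollary}

\begin{Remark}\rm
For invertible $d\times d$ matrices, $\Delta(\theta,\omega)=\tr(F_\theta F_\omega^{-1}+F_\omega F_\theta^{-1})-2d$. This is the symmetrized Kullback--Leibler divergence between the circular complex Gaussian laws with covariances $F_\theta$ and $F_\omega$. So the same divergence appears on both sides of the identity $J_1=\cE(F)$.
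\end{Remark}

\subsection{An optimality property of dynamic FPCs}

The $m$-th dynamic FPC score sequence has spectral density $\lambda_m$; see~\cite{HKH}. By Corollary~\ref{co:energy}, the dependence between its own past and future is the energy $\cE(\lambda_m)$ of this scalar density. The next result says that the scores, taken together, are never more dependent than the original series.

\begin{Theorem}[Optimality]\label{th:opt}
For every spectral density operator,
$$
\sum_{m\geq1}\cE(\lambda_m)\leq\cE(F).
$$
Equality holds if the dynamic eigenfunctions can be chosen independently of~$\theta$.
\end{Theorem}

Hence finite mutual information between past and future is a strong restriction on a Gaussian functional series. For almost all $(\theta,\omega)$, the ratios $\lambda_m(\theta)/\lambda_m(\omega)$ of non-zero eigenvalues must satisfy $\sum_m(\lambda_m(\theta)/\lambda_m(\omega)-1)^2<\infty$.

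\section{Vector time series}\label{se:vector}

In finite dimension, the minimization in Theorem~\ref{th:main} can be replaced by a polynomial factor. This gives the multivariate counterpart of \eqref{e:IS}. No assumption is made on the rank of the series.

\begin{Theorem}[Absolutely regular vector series]\label{th:vector}
A stationary Gaussian series in $\mathbb R^d$, not identically zero, is absolutely regular if and only if it has a spectral density
\begin{equation}\label{e:factor}
F_\theta=\Psi_\theta G_\theta\Psi_\theta^*,\qquad\Psi_\theta=\sum_{k=0}^q\Psi_ke^{-\ii k\theta}.
\end{equation}
Here the $\Psi_k$ are $d\times r$ matrices, for some $q$ and $r$, and $G_\theta$ is an $r\times r$ spectral density, invertible almost everywhere, with
\begin{equation}\label{e:Gcond}
\iint\frac{\tr\big(G_\theta G_\omega^{-1}+G_\omega G_\theta^{-1}\big)-2r}{|e^{\ii\theta}-e^{\ii\omega}|^2}\,d\theta\,d\omega<\infty.
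\end{equation}
If $F_\theta$ has an integrable inverse, the series is absolutely regular if and only if $G=F$ satisfies \eqref{e:Gcond}.
\end{Theorem}

The energy also settles when the strong Szeg\H{o} theorem holds for positive block Toeplitz matrices. Let $\nu$ be a finite non-negative $d\times d$ matrix measure on the circle, and $F_\theta$ the density of its absolutely continuous part. Assume that $\log\det F_\theta$ is integrable. Put $C_h=\int e^{\ii h\theta}\nu(d\theta)$ and
$$
D_n:=\det(C_{s-t})_{s,t=1}^n,\qquad
g:=\exp\Big(\frac1{2\pi}\int_{-\pi}^\pi\log\det(2\pi F_\theta)\,d\theta\Big).
$$

\begin{Corollary}[Strong Szeg\H{o} theorem]\label{co:szego}
The sequence $D_n/g^n$ has a finite limit if and only if $\nu$ is absolutely continuous and $\cE(F)<\infty$. The limit then lies between $1+\cE(F)$ and $\exp\cE(F)$.
\end{Corollary}

One might expect \eqref{e:Gcond} to be equivalent to the matrix version of the condition in \eqref{e:IS}. Only one implication is true.

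\begin{Proposition}[Failure of the logarithmic criterion]\label{pr:cepstrum}
(a) Let $F_\theta$ be an almost everywhere invertible $d\times d$ density of finite energy. Then the Fourier coefficients $V_k$ of $\log F_\theta$ satisfy $\sum_{k\geq1}k\|V_k\|_\cS^2\leq\cE(F)$.\\[1ex]
(b) There is a Gaussian series in $\mathbb R^2$ which is not absolutely regular, although $F_\theta^{-1}$ is integrable, $\sum_{k\geq1}k\|V_k\|_\cS^2<\infty$, and both dynamic eigenvalues satisfy \eqref{e:IS} with $\psi=1$.
\end{Proposition}

\section{A continuous-time illustration}\label{se:cont}

Let $(Z(s)\colon s\in\mathbb R)$ be a centered stationary Gaussian process with covariance function $\int e^{\ii sx}f(x)\,dx$. Cutting it into unit intervals gives the functional time series $X_t(u)=Z(t+u)$, $u\in[0,1]$. One of these two processes is absolutely regular if and only if the other is. The covariance operator of $X_t$ has no explicit eigenfunctions in general, but the dynamic eigenvalues are simply the numbers $f(\theta+2\pi k)$, $k\in\mathbb Z$. Theorem~\ref{th:main} therefore becomes a statement about $f$.

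\begin{Corollary}\label{co:cont}
The process $Z$ is absolutely regular if and only if there are an integer $\tau\geq1$ and a function $\gamma\in L^2(\mathbb R\times[0,\tau])$ such that
\begin{equation}\label{e:cont}
\int_{\mathbb R}\int_{\mathbb R}\Big|\frac{f(x)-f(y)}{x-y}+a(x,y)+\overline{a(y,x)}\Big|^2\frac{dx\,dy}{f(x)f(y)}<\infty,
\end{equation}
where $a(x,y)=\sqrt{f(x)}\int_0^\tau\gamma(x,s)e^{\ii sy}ds$. For given $\tau$, the minimum of the integral is $8\pi^2$ times the sum \eqref{e:J} for the canonical correlations between $(Z(s)\colon s\leq0)$ and $(Z(s)\colon s\geq\tau)$.
\end{Corollary}

\section{Conclusion}\label{se:concl}

Dynamic principal components were designed for dimension reduction, but they also determine the mixing behavior of a Gaussian series. Comparing them at pairs of frequencies gives an exact, dimension-free measure of the dependence between past and future.

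The resulting conditions are necessary and sufficient in all the settings considered. They are in closed form for absolute regularity of vector series, and for finiteness of the mutual information in any dimension. For absolute regularity of curves and of continuous-time processes, they involve a minimization over auxiliary functions. We do not obtain a product representation like \eqref{e:factor} in those two cases.

\appendix

\section{General methodology and proofs}

\subsection{Two subspaces}

Let $\cP,\cQ$ be closed subspaces of a Hilbert space, and let $\mathcal L$ be the closure of $\cP+\cQ$. Define $J$ as in \eqref{e:J} from the orthogonal projection $\Gamma\colon\cP\to\cQ$.

\begin{Lemma}\label{le:two}
We have $J<\infty$ if and only if there is a Hilbert--Schmidt operator $D$ on $\mathcal L$ with
\begin{equation}\label{e:D}
\ip{D(x+y)}{x'+y'}=\ip x{y'}-\ip y{x'}\qquad(x,x'\in\cP,\ y,y'\in\cQ).
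\end{equation}
In that case $\mathcal L=\cP+\cQ$, the projection $\Pi$ of $\mathcal L$ onto $\cP$ along $\cQ$ is bounded, $D=\Pi-\Pi^*$, and $\|D\|_\cS^2=2J$.
\end{Lemma}

\begin{proof}
Suppose that $D$ exists. Taking $y=x'=0$ shows that $\Gamma$ is a compression of $D$, hence Hilbert--Schmidt. If $1$ were a singular value of $\Gamma$, there would be a unit vector $x\in\cP\cap\cQ$. Then \eqref{e:D} with $y=-x$, $x'=0$ and $y'=x$ would read $0=1$. Thus $J<\infty$.

Conversely, let $J<\infty$. Then $\Gamma$ has norm less than one. So the sum $\cP+\cQ$ is direct and closed, and $\Pi$ is bounded. The operator $\Pi-\Pi^*$ satisfies \eqref{e:D}, which determines it uniquely.

Choose orthonormal systems $x_j\in\cP$ and $y_j\in\cQ$ with $\Gamma x_j=\rho_jy_j$ and $\Gamma^*y_j=\rho_jx_j$, corresponding to the non-zero singular values. The space $\mathcal L$ is the orthogonal sum of the planes spanned by $x_j,y_j$, the orthogonal complement of the $x_j$ in $\cP$, and the orthogonal complement of the $y_j$ in $\cQ$. Each summand is invariant under $\Pi$. On the last two, $\Pi$ is the identity and zero, respectively. In the orthonormal basis $x_j$, $(y_j-\rho_jx_j)/\sqrt{1-\rho_j^2}$ of the $j$-th plane,
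$$
\Pi=\begin{pmatrix}1&-\kappa_j\\0&0\end{pmatrix},\qquad\kappa_j=\frac{\rho_j}{\sqrt{1-\rho_j^2}}.
$$
Hence $\|\Pi-\Pi^*\|_\cS^2=2\sum_j\kappa_j^2=2J$.
\end{proof}

\subsection{Kernels in the frequency domain}

\begin{Lemma}\label{le:norm}
Let $M\in\cS$ and $M_\varepsilon=(F_\theta+\varepsilon)^{-1/2}M(F_\omega+\varepsilon)^{-1/2}$. Then $\|M_\varepsilon\|_\cS$ increases to $\|M\|_{\theta,\omega}$ as $\varepsilon\downarrow0$. If this limit is finite, $M_\varepsilon$ converges in $\cS$ to an operator $R$ with
$$
M=F_\theta^{1/2}RF_\omega^{1/2}\quad\text{and}\quad\|R\|_\cS=\|M\|_{\theta,\omega}.
$$
Conversely, $\|F_\theta^{1/2}RF_\omega^{1/2}\|_{\theta,\omega}\leq\|R\|_\cS$ for every $R\in\cS$.
\end{Lemma}

\begin{proof}
In the bases of dynamic eigenfunctions, $M_\varepsilon$ has entries
$$
\frac{\ip{M\varphi_k(\omega)}{\varphi_m(\theta)}}{\sqrt{(\lambda_m(\theta)+\varepsilon)(\lambda_k(\omega)+\varepsilon)}}.
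$$
The first two claims follow by monotone and dominated convergence. For the last one, note that the terms of \eqref{e:norm} are the squared moduli of the entries of $R$ when both eigenvalues are positive, and are zero otherwise.
\end{proof}

In particular, $\|M\|_{\theta,\omega}$ and $R$ are measurable in $(\theta,\omega)$ whenever $M$ is. We also use the standard fact that the Hilbert--Schmidt operators on $L^2_H:=L^2([-\pi,\pi];H)$ are the integral operators with square-integrable $\cS$-valued kernels, with equality of norms.

For a trigonometric polynomial $f(\theta)=\sum_ta_te^{-\ii t\theta}$ with coefficients in $H$, write $[f](\theta)=F_\theta^{1/2}f(\theta)$. The map $\sum_t\ip{a_t}{X_t}\mapsto[f]$ extends to an isometry from $\cH$ into $L^2_H$. We identify $\cP_0$ and $\cQ_n$ with their images. Let $f_-$ be the part of $f$ with $t\leq0$, and put
$$
B(f,g):=\ip{[f_-]}{[g]}-\ip{[f]}{[g_-]}.
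$$
For an integrable $\cS$-valued kernel $M$, put
$$
B_M(f,g):=\frac1{2\pi}\iint\ip{M(\theta,\omega)f(\omega)}{g(\theta)}\,d\theta\,d\omega.
$$

\begin{Lemma}\label{le:kernel}
An integrable kernel $M$ satisfies $B_M=B$ if and only if $M=K$ almost everywhere.
\end{Lemma}

\begin{proof}
Let $z$ denote multiplication by $e^{-\ii\theta}$, and let $a_0,b_0$ be the constant coefficients of $f,g$. Since $(zf)_-=z(f_--a_0)$,
$$
B(f,g)-B(zf,zg)=\ip{[a_0]}{[g]}-\ip{[f]}{[b_0]}.
$$
Inserting $a_0=\frac1{2\pi}\int f$ and $b_0=\frac1{2\pi}\int g$ gives
\begin{equation}\label{e:shift1}
B(f,g)-B(zf,zg)=\frac1{2\pi}\iint\ip{(F_\theta-F_\omega)f(\omega)}{g(\theta)}\,d\theta\,d\omega.
\end{equation}
On the other hand,
\begin{equation}\label{e:shift2}
B_M(f,g)-B_M(zf,zg)=\frac1{2\pi}\iint\big(1-e^{\ii(\theta-\omega)}\big)\ip{M(\theta,\omega)f(\omega)}{g(\theta)}\,d\theta\,d\omega.
\end{equation}
If $B_M=B$, the integrable kernels in \eqref{e:shift1} and \eqref{e:shift2} have the same Fourier coefficients. Hence $M=K$ almost everywhere.

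If $M=K$, the two right-hand sides agree. So $(B-B_M)(z^tf,z^tg)$ does not depend on $t$. For large $t$ we have $(z^tf)_-=(z^tg)_-=0$, and thus $B(z^tf,z^tg)=0$. Moreover, $B_M(z^tf,z^tg)\to0$ by the Riemann--Lebesgue lemma. Therefore $B(f,g)=B_M(f,g)$.
\end{proof}

\subsection{Proofs for Section~\ref{se:metho}}

Let $U$ be the unitary shift on $\cH$, defined by $U\ip a{X_t}=\ip a{X_{t+1}}$.

\begin{proof}[Proof of Proposition~\ref{pr:reduce}]
(a) Let $P_t$, $Q_t$ and $Q_\infty$ be the orthogonal projections onto $\cP_t$, $\cQ_t$ and $\bigcap_t\cQ_t$. By stationarity, $\|Q_\infty P_t\|=\|Q_\infty P_0\|\leq\rho_{n1}<1$ for every $t$. As $t\to\infty$, $P_t$ tends strongly to the identity. Hence $\|Q_\infty\|<1$, that is, $Q_\infty=0$. So $Q_m\to0$ strongly. Since $Q_nP_0$ is Hilbert--Schmidt, $\|Q_mP_0\|_\cS=\|Q_mQ_nP_0\|_\cS\to0$, and therefore $J_m\to0$.

Since $Q_\infty=0$, the space $\cH$ is the orthogonal sum of the spaces $U^k\mathcal W$, where $\mathcal W=\cQ_0\ominus\cQ_1$. Write $\ip a{X_0}=\sum_kU^kT_ka$ with $T_k\colon H\to\mathcal W$. Then $\sum_k\|T_k\|_\cS^2=E\|X_0\|^2<\infty$. With $T_\theta=\sum_kT_ke^{-\ii k\theta}$, the operator $T_\theta^*T_\theta/2\pi$ is a spectral density.

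(b) We use the following known facts on two jointly Gaussian families; see \cite{GY} and \cite[Chapters III--IV]{IR}. Their joint law and the product of their laws are either equivalent or mutually singular. They are equivalent exactly when the projection between the two spans is Hilbert--Schmidt with norm less than one. In that case the mutual information is $-\frac12\sum_j\log(1-\rho_j^2)$.

This gives the claim for $J_n=\infty$. Otherwise $I_n=\frac12\sum_j\log(1+\kappa_j^2)$ with $\sum_j\kappa_j^2=J_n$, which gives the bounds on $I_n$. Pinsker's inequality $\beta_n\leq\sqrt{I_n/2}$ gives the bound on $\beta_n$. The last statement follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathcal V_n$ be the set of trigonometric polynomials whose coefficients vanish for $1\leq t\leq n-1$. Let $\mathcal L$ be the closure of $\cP_0+\cQ_n$.

{\em Step 1: every $N$ gives an upper bound for $J_n$.} Suppose that the integral in \eqref{e:main} is finite for some $N\in\mathcal N_n$. By Lemma~\ref{le:norm},
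$$
K(\theta,\omega)+N(\theta,\omega)=2\pi F_\theta^{1/2}R(\theta,\omega)F_\omega^{1/2},
$$
where $R$ is the kernel of an operator $\mathbf R$ on $L^2_H$ with
$$
\|\mathbf R\|_\cS^2=\frac1{4\pi^2}\iint\|K+N\|_{\theta,\omega}^2\,d\theta\,d\omega.
$$
By the Cauchy--Schwarz inequality, $K+N$ is integrable. Hence so is $K$, and Lemma~\ref{le:kernel} gives $B_K=B$.

For $f,g\in\mathcal V_n$ we have $B_N(f,g)=0$. Indeed, integration of $e^{\ii t\omega}f(\omega)$ or of $e^{\ii t\theta}g(\theta)$ picks out the $t$-th coefficient, which is zero. Thus
$$
\ip{\mathbf R[f]}{[g]}=B_{K+N}(f,g)=B(f,g),\qquad f,g\in\mathcal V_n.
$$
This is \eqref{e:D} with $x=[f_-]$, $y=[f-f_-]$, $x'=[g_-]$ and $y'=[g-g_-]$. Such vectors are dense in $\cP_0$ and $\cQ_n$. So the compression of $\mathbf R$ to $\mathcal L$ satisfies \eqref{e:D}, and Lemma~\ref{le:two} yields $2J_n\leq\|\mathbf R\|_\cS^2$.

{\em Step 2: the bound is attained.} If $J_n=\infty$, Step 1 shows that all the integrals are infinite. Let $J_n<\infty$. Take $\Pi$ from Lemma~\ref{le:two} and extend it by zero on the orthogonal complement of $\mathcal L$ in $L^2_H$. Then $D=\Pi-\Pi^*$ has a kernel $R$ with $\iint\|R\|_\cS^2=2J_n$.

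For each $t$, the map $a\mapsto[ae^{-\ii t\,\cdot}]$ from $H$ to $L^2_H$ is Hilbert--Schmidt, because $\tr F_\theta$ is integrable. Its composition with $\Pi$ is therefore of the form $a\mapsto q_t(\cdot)a$, with $q_t$ square-integrable and $\cS$-valued. Put $A_t(\theta)=F_\theta^{1/2}q_t(\theta)$ and define $N$ by \eqref{e:N}.

For an arbitrary trigonometric polynomial $f$ with coefficients $a_t$,
$$
\Pi[f]=[f_-]+\sum_{t=1}^{n-1}q_t(\cdot)a_t,\qquad a_t=\frac1{2\pi}\int_{-\pi}^\pi e^{\ii t\omega}f(\omega)\,d\omega.
$$
Using this for both $f$ and $g$, we obtain
$$
\ip{D[f]}{[g]}=\ip{\Pi[f]}{[g]}-\ip{[f]}{\Pi[g]}=B(f,g)+B_N(f,g).
$$
Hence $B=B_M$ for the integrable kernel $M=2\pi F_\theta^{1/2}RF_\omega^{1/2}-N$. By Lemma~\ref{le:kernel}, $M=K$ almost everywhere. Lemma~\ref{le:norm} now gives
$$
\iint\|K+N\|_{\theta,\omega}^2\,d\theta\,d\omega\leq4\pi^2\iint\|R\|_\cS^2\,d\theta\,d\omega=8\pi^2J_n.
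$$
This proves \eqref{e:main}. The statement on absolute regularity follows from Proposition~\ref{pr:reduce}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:energy}]
We have
$$
\ip{(F_\theta-F_\omega)\varphi_k(\omega)}{\varphi_m(\theta)}=\big(\lambda_m(\theta)-\lambda_k(\omega)\big)\ip{\varphi_k(\omega)}{\varphi_m(\theta)}.
$$
So $\|F_\theta-F_\omega\|_{\theta,\omega}^2=\Delta(\theta,\omega)$. Apply Theorem~\ref{th:main} with $n=1$, and Proposition~\ref{pr:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
Fix $\theta,\omega$. Write $\lambda_m=\lambda_m(\theta)$, $\lambda_k'=\lambda_k(\omega)$ and $c(x,y)=(x-y)^2/xy$. The numbers $p_{mk}=|\ip{\varphi_m(\theta)}{\varphi_k(\omega)}|^2$ have all row and column sums equal to one. It suffices to prove
\begin{equation}\label{e:rearr}
\sum_{m,k}p_{mk}\,c(\lambda_m,\lambda_k')\geq\sum_{m\geq1}c(\lambda_m,\lambda_m').
\end{equation}
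Direct integration shows that, for all $x,y\geq0$,
$$
c(x,y)=\iint_{0<v<u}\big(\mathbf 1\{x>u,\,y\leq v\}+\mathbf 1\{y>u,\,x\leq v\}\big)\big(u^{-2}+v^{-2}\big)\,du\,dv.
$$
Let $n(u)$ be the number of $\lambda_m>u$, and $n'(v)$ the number of $\lambda_k'>v$. Both are finite. The row and column sums give
$$
\sum_{m,k}p_{mk}\mathbf 1\{\lambda_m>u,\,\lambda_k'\leq v\}\geq\big(n(u)-n'(v)\big)_+=\sum_{m\geq1}\mathbf 1\{\lambda_m>u,\,\lambda_m'\leq v\},
$$
where the equality uses that both sequences are decreasing. The same holds with the two sequences exchanged. Integrating over $u,v$ proves \eqref{e:rearr}. If the eigenfunctions do not depend on the frequency, then $p_{mk}=\delta_{mk}$ and equality holds.
\end{proof}

\section{Proofs for Sections~\ref{se:vector} and~\ref{se:cont}}

\begin{proof}[Proof of Theorem~\ref{th:vector}]
{\em Sufficiency.} Let $(Y_t)$ have density $G$. The series $\sum_k\Psi_kY_{t-k}$ has the same autocovariances as $(X_t)$, and hence the same canonical correlations. Its past lies in the past of $Y$. Its future from time $q+1$ lies in the future of $Y$ from time $1$. Canonical correlations decrease on passing to subspaces, so $J_{q+1}\leq\cE(G)<\infty$ by Corollary~\ref{co:energy}. Proposition~\ref{pr:reduce} applies.

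{\em Necessity.} Let $J_n<\infty$. Since $\cQ_n$ has finite codimension in $\cQ_0$, the projection from $\cP_0$ to $\cQ_0$ is Hilbert--Schmidt. We will remove the intersection of past and future by changing the generators of $\cH$.

For a finite-dimensional subspace $\cY\subset\cH$, let $\cQ_t(\cY)$ be the closed span of the $U^s\cY$, $s\geq t$. Let $\mathcal X=\{\ip a{X_0}\colon a\in\mathbb C^d\}$. Call $\cY$ {\em admissible} if
$$
\cY\subset\cP_0\cap\cQ_0\quad\text{and}\quad\mathcal X\subset\cY+U^{-1}\cY+\cdots+U^{-q}\cY\ \text{ for some }q.
$$
The space $\mathcal X$ itself is admissible. For admissible $\cY$, the spaces $U^s\cY$ with $s\leq0$ span $\cP_0$, and $\cQ_t(\cY)\subset\cQ_t$. Hence the spaces
$$
M_j:=\cP_0\cap\cQ_j(\cY),\qquad j\geq0,
$$
are finite-dimensional, and they vanish for $j\geq n$.

The projection from $\cP_0$ to $\cQ_1(\cY)$ is compact. It has norm less than one once the intersection $M_1$ is removed, so the sum of these two spaces is closed. This sum contains every $U^s\cY$, and therefore
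\begin{equation}\label{e:sum}
\cP_0+\cQ_1(\cY)=\cH.
\end{equation}
Choose an admissible $\cY$ for which $\dim M_1$ is minimal. We claim that $M_1=\{0\}$.

Both $M_{j+1}$ and $U^{-1}M_{j+1}=\cP_{-1}\cap\cQ_j(\cY)$ lie in $M_j$. Let $L_j$ be a complement of their sum in $M_j$, and put $\cY'=L_0+\cdots+L_{n-1}$. Downward induction on $j$ shows that
$$
M_j\subset\cY'+U^{-1}\cY'+\cdots+U^{-(n-1-j)}\cY',\qquad0\leq j\leq n-1.
$$
Since $\cY$ and $\cY'$ both lie in $M_0$, it follows that $\cY'$ is admissible and that $\cQ_t(\cY')\subset\cQ_t(\cY)$. By minimality, $\cP_0\cap\cQ_1(\cY')=M_1$.

By \eqref{e:sum} for $\cY'$, each element of $\cQ_1(\cY)$ is a sum $x+y'$ with $x\in\cP_0$ and $y'\in\cQ_1(\cY')$. Then $x\in M_1\subset\cQ_1(\cY')$. Thus $\cQ_1(\cY')=\cQ_1(\cY)$. Shifting by $U^{-1}$, we get $\cQ_0(\cY)=\cQ_0(\cY')=\cY'+\cQ_1(\cY)$. In other words, the quotient map
\begin{equation}\label{e:quot}
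\cY'\longrightarrow\cQ_0(\cY)/\cQ_1(\cY)
\end{equation}
is onto. The space $M_0$ also maps onto this quotient, with kernel $M_1$. So the quotient has dimension $\dim M_0-\dim M_1$.

Next, $\cY'\cap\cP_{-1}=\{0\}$. To see this, let $c=\sum_jc_j\in\cP_{-1}$ with $c_j\in L_j$, and suppose that $j$ is the least index with $c_j\neq0$. Then $c\in\cP_{-1}\cap\cQ_j(\cY)=U^{-1}M_{j+1}$ and $c-c_j\in M_{j+1}$. This puts $c_j$ in $M_{j+1}+U^{-1}M_{j+1}$, contrary to the choice of $L_j$.

So $\cY'$ and $U^{-1}M_1$ are subspaces of $M_0$ with trivial intersection, and $\dim\cY'\leq\dim M_0-\dim M_1$. Hence \eqref{e:quot} is injective, that is, $\cY'\cap\cQ_1(\cY)=\{0\}$. If $M_1\neq\{0\}$, let $j\geq1$ be the largest index with $M_j\neq\{0\}$. Then $L_j=M_j$ lies in $\cY'\cap\cQ_1(\cY)$, a contradiction. The claim is proved.

Let $r=\dim\cY$, and let $(Y_t)$ be the $r$-variate series for which the $\ip{e_i}{Y_t}$ are the images under $U^t$ of a basis of $\cY$. Here $e_1,\ldots,e_r$ is the standard basis of $\mathbb C^r$. The projection between the past and the future of $Y$ is Hilbert--Schmidt, and these two spaces have trivial intersection. So $J_1<\infty$ for $Y$. By Proposition~\ref{pr:reduce} and Corollary~\ref{co:energy}, $Y$ has a density $G$ of finite energy. Admissibility gives $X_t=\sum_{k=0}^q\Psi_kY_{t-k}$, and hence \eqref{e:factor}.

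By \eqref{e:Delta}, finiteness of $\Delta(\theta,\omega)$ forces $G_\theta$ and $G_\omega$ to have the same kernel. So this kernel is almost everywhere constant. It then equals the kernel of the covariance matrix of $Y_0$, which is trivial. Thus $G_\theta$ is invertible almost everywhere and satisfies \eqref{e:Gcond}.

{\em The case of an integrable inverse.} By the Cauchy--Schwarz inequality, $\xi\mapsto F_\theta^{-1/2}\xi(\theta)$ is a bounded injection of $L^2_H$ into $L^1([-\pi,\pi];\mathbb C^d)$. It maps $\cP_0$ and $\cQ_1$ to functions whose Fourier coefficients are supported on disjoint sets. Hence $\cP_0\cap\cQ_1=\{0\}$. Under absolute regularity, $\Gamma_1$ is Hilbert--Schmidt, so $\cE(F)=J_1<\infty$. The converse was shown above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:szego}]
Let $(X_t)$ be a stationary series in $\mathbb C^d$ with spectral measure $\nu$. By the theorem of Wiener and Masani~\cite{WM}, the determinant $D_{n+1}/D_n$ of the prediction error covariance decreases to $g$. So $e_n:=\log(D_n/g^n)$ is non-decreasing, with increments tending to zero.

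The Schur complement formula gives
$$
e_m+e_n-e_{m+n}=\log\frac{D_mD_n}{D_{m+n}}=-\sum_j\log(1-r_j^2),
$$
where the $r_j$ are the canonical correlations between $(X_{-m+1},\ldots,X_0)$ and $(X_1,\ldots,X_n)$. Let $n\to\infty$ and then $m\to\infty$. The left-hand side tends to $\lim e_m$. By the min--max principle, the right-hand side increases to $-\sum_j\log(1-\rho_{1j}^2)$ if $\Gamma_1$ is compact, and to $\infty$ otherwise. Hence $\lim D_n/g^n$ lies between $1+J_1$ and $\exp J_1$. Proposition~\ref{pr:reduce}(a) and Corollary~\ref{co:energy} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cepstrum}]
We use Douglas's formula. For a Hermitian matrix function $V$ with Fourier coefficients $V_k$, it states that
\begin{equation}\label{e:douglas}
\frac1{8\pi^2}\iint\frac{\|V(\theta)-V(\omega)\|_\cS^2}{|e^{\ii\theta}-e^{\ii\omega}|^2}\,d\theta\,d\omega=\sum_{k\geq1}k\|V_k\|_\cS^2.
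\end{equation}
It follows from Parseval's identity. Finiteness of the left-hand side already implies that $V$ is square-integrable.

(a) In the notation of \eqref{e:rearr},
$$
\|\log F_\theta-\log F_\omega\|_\cS^2=\sum_{m,k}p_{mk}\big(\log(\lambda_m/\lambda_k')\big)^2\leq\Delta(\theta,\omega),
$$
because $(\log x)^2\leq x+x^{-1}-2$. Apply \eqref{e:douglas}.

(b) Put $s=1+\log(\pi/|\theta|)$ and $u=\frac12\log s$. Let $F_\theta$ have eigenvalues $e^{u}$ and $e^{-u}$, with eigenvectors $(\cos u,\sin u)^\top$ and $(-\sin u,\cos u)^\top$. It is real and even in $\theta$, so it is the density of a Gaussian series in $\mathbb R^2$. Both $F_\theta$ and $F_\theta^{-1}$ are integrable. Moreover,
$$
\log F_\theta=u\begin{pmatrix}\cos2u&\sin2u\\ \sin2u&-\cos2u\end{pmatrix}.
$$
Each entry, and $u$ itself, is a function $w(s)$ with $|w'(s)|\leq(1+\log s)/s$.

We have $|e^{\ii\theta}-e^{\ii\omega}|\geq\frac2\pi\big||\theta|-|\omega|\big|$. On $(0,\pi]^2$, with $s'$ corresponding to $\omega$,
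\begin{equation}\label{e:change}
\frac{d\theta\,d\omega}{(\theta-\omega)^2}=\frac{ds\,ds'}{4\sinh^2((s-s')/2)}.
\end{equation}
Also, $\int_1^\infty|w(s+h)-w(s)|^2ds\leq h^2\int_1^\infty|w'(s)|^2ds$ for $h>0$. So the integral in \eqref{e:douglas} for $w$ is at most a constant times
$$
\int_0^\infty\frac{h^2}{\sinh^2(h/2)}\,dh\,\int_1^\infty|w'(s)|^2\,ds<\infty.
$$
This gives the stated properties of $\log F_\theta$ and of the eigenvalues.

For the energy, keep only the term $m=1$, $k=2$ in \eqref{e:Delta}. It equals
$$
\frac{(x-1)^2}{x}\,\sin^2\Big(\frac12\log\frac{s'}s\Big),\qquad x=\sqrt{ss'}.
$$
For $s\geq2$ and $s+1\leq s'\leq s+2$, the first factor is at least $s/4$. The argument of the sine lies between $1/(4s)$ and $1/2$. Hence $\Delta(\theta,\omega)\geq c/s$ on this set, for some $c>0$. By \eqref{e:change} and $|e^{\ii\theta}-e^{\ii\omega}|\leq|\theta-\omega|$, the energy is at least a positive multiple of $\int_2^\infty ds/s=\infty$. By the last statement of Theorem~\ref{th:vector}, the series is not absolutely regular.
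\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:cont}]
By mean-square continuity, $\cP_0$ is spanned by the $Z(s)$ with $s\leq1$, and $\cQ_n$ by those with $s\geq n$. So we apply Theorem~\ref{th:main} with $n=\tau+1$.

Let $e_x(u)=e^{\ii xu}$. For each $\theta$, the functions $e_x$ with $x\in\theta+2\pi\mathbb Z$ form an orthonormal basis of $L^2([0,1])$. The kernel of $C_h$ is $\int e^{\ii x(h+u-v)}f(x)\,dx$. Splitting this integral into periods shows that $F_\theta e_x=f(x)e_x$.

Let $x\in\theta+2\pi\mathbb Z$ and $y\in\omega+2\pi\mathbb Z$. Since $\ip{e_y}{e_x}=(e^{\ii(y-x)}-1)/(\ii(y-x))$,
$$
\ip{K(\theta,\omega)e_y}{e_x}=\ii e^{\ii(y-x)}\,\frac{f(x)-f(y)}{x-y}.
$$
Given $A_t(\theta)=F_\theta^{1/2}q_t(\theta)$, define
$$
\gamma(x,t-1+u):=-\ii e^{\ii x}\,\overline{(q_t(\theta)^*e_x)(u)},\qquad1\leq t\leq\tau,\quad0\leq u<1.
$$
This is a bijection between square-integrable families $(q_1,\ldots,q_\tau)$ and functions $\gamma\in L^2(\mathbb R\times[0,\tau])$. Substitution in \eqref{e:N} gives
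$$
\ip{N(\theta,\omega)e_y}{e_x}=\ii e^{\ii(y-x)}\Big(a(x,y)+\overline{a(y,x)}\Big).
$$
Summing over the two bases as in \eqref{e:norm}, and integrating over $\theta$ and $\omega$, turns the integral in \eqref{e:main} into the one in \eqref{e:cont}.
\end{proof}

\end{document}
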